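\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Transitivity and universality for dominance\\ of triangular norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Schweizer and Sklar asked whether dominance of triangular norms is
transitive and, if it is not, on which families it is. The first question is
known to have a negative answer. We answer the second for all families of
continuous triangular norms that are closed under powers of generators:
dominance is transitive on such a family if and only if it agrees there with an
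explicit order defined by convexity and geometric convexity. The proof gives a
converse to Mulholland's generalization of Minkowski's inequality. Without the
closure hypothesis, dominance obeys no universal law beyond reflexivity and the
absence of cycles. Every countable acyclic directed graph is the dominance
relation on a family of strict Archimedean copulas with smooth generators.
Convolution carries both results to triangle functions.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper concerns the lax interchange law
\begin{equation}\label{dom}
S\bigl(T(x,u),T(y,v)\bigr)\ \ge\ T\bigl(S(x,y),S(u,v)\bigr)
\end{equation}
between triangular norms (t-norms) $S$ and $T$. When it holds identically, one
says that $S$ \emph{dominates} $T$ and writes $S\gg T$. The relation was
introduced by Tardiff \cite{Tar76} for constructing products of probabilistic
metric spaces. In categorical terms it says that $S$ and $T$ make the ordered set
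$[0,1]$ a duoidal, or 2-monoidal, category \cite{AM}.

Dominance is reflexive and antisymmetric. Problem 12.11.3 of Schweizer and Sklar
\cite{SS} (see also \cite{AFS}) asks whether it is transitive and, if not, on
which sets of t-norms it is. The first question was answered negatively by Sarkoci
\cite{Sar08} for continuous t-norms, and by Petr\'ik \cite{Pet15,Pet18} for
strict ones. The answers to the second question that we know of treat particular
parametric families, such as those of Frank and Hamacher \cite{Sar05} and of
Sugeno and Weber \cite{KPS}. The second question is our subject.

Sections \ref{gen} and \ref{mul} recall how dominance is expressed by
Mulholland's inequality. Mulholland \cite{Mul} proved that inequality for
functions which are convex and geometrically convex. Tardiff \cite{Tar84} made
the connection with strict t-norms, and Saminger-Platz, De Baets and De Meyer
\cite{SDD08} extended it to all continuous Archimedean t-norms. Petr\'ik
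\cite{Pet15} showed that Mulholland's condition is not necessary, and that the
solutions of the inequality are not closed under composition.

In Section \ref{trans} we show that every failure of Mulholland's condition
produces a failure of transitivity. Write $T^{(p)}$ for the t-norm obtained by
raising the generators of $T$ to the power $p$. Mulholland's condition defines a
partial order $\succeq$ on the continuous t-norms, and Theorem \ref{converse}
says that
\[
S\succeq T\quad\Longleftrightarrow\quad
S^{(P)}\gg T^{(1/p)}\ \text{ for all } P,p\ge1 .
\]
No differentiability is assumed. It follows (Theorem \ref{criterion}) that
dominance is transitive on a family closed under powers precisely when it agrees
with $\succeq$ on that family.

Sections \ref{pert} and \ref{univ} deal with arbitrary families. The known
counterexamples leave room for a weaker law. For instance, $T_0\gg T_n$ might be
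forced when all the other relations $T_i\gg T_j$ with $0\le i<j\le n$ hold, once
$n$ is large enough. Theorem \ref{universal} excludes every such law: each
countable acyclic directed graph is realized exactly by dominance on some family
of strict t-norms. The construction perturbs a transition function in a way that
Mulholland's inequality tolerates at moderate exponents but not at large ones.
This removes one relation from a chain and keeps all the others. Section
\ref{conv} transfers the results to triangle functions.

The transitivity criterion requires continuity and closure under powers. For
families without that closure we prove universality, and do not claim a
criterion.

\section{Dominance and generators}\label{gen}

A \emph{t-norm} is a commutative, associative, nondecreasing binary operation on
$[0,1]$ with unit $1$. Every t-norm dominates itself. Putting $y=u=1$ in
\eqref{dom} shows that $S\gg T$ implies $S\ge T$ pointwise. So dominance has no
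cycles through distinct t-norms. Moreover, if $S\gg T$ then every idempotent of
$T$ is an idempotent of $S$.

We use the structure theorem for continuous t-norms \cite{KMP}. The idempotents
of such a $T$ form a closed set containing $0$ and $1$. The closures $[l,r]$ of
the components of its complement are the \emph{summands} of $T$. Each summand has
a \emph{generator}, unique up to a positive factor. This is a decreasing
homeomorphism $t\colon[l,r]\to[0,\omega]$, where $0<\omega\le\infty$, such that
\[
T(x,y)=t^{-1}\bigl(\min\{t(x)+t(y),\omega\}\bigr)\qquad(x,y\in[l,r]).
\]
If $x$ and $y$ do not lie in a common summand then $T(x,y)=\min\{x,y\}$.
Conversely, any such data define a continuous t-norm. One calls $T$
\emph{strict} when $[0,1]$ is a summand and $\omega=\infty$. A strict t-norm is a
copula if and only if its generator is convex \cite{SS}.

\begin{definition}
For a continuous t-norm $T$ and $p>0$, the \emph{power} $T^{(p)}$ is the
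continuous t-norm with the same summands as $T$ and with each generator $t$
replaced by $t^p$. A family $\mathcal T$ of continuous t-norms is \emph{closed
under powers} when there is $p>1$ such that $T^{(p)}$ and $T^{(1/p)}$ belong to
$\mathcal T$ for all $T\in\mathcal T$.
\end{definition}

\begin{example}
The strict t-norms form a family closed under powers. So do the Yager, Dombi and
Acz\'el--Alsina families (without their limiting members), each of which consists
of the powers of one t-norm.
\end{example}

The summand-wise nature of dominance is known from \cite{SDD06}. We need the
following form.

\begin{proposition}\label{summand}
Let $S$ and $T$ be continuous t-norms such that every idempotent of $T$ is an
idempotent of $S$. Then $S\gg T$ if and only if \eqref{dom} holds on each summand
of $T$.
\end{proposition}

\begin{proof}
Put $m=\min\{x,y,u,v\}$. Both sides of \eqref{dom} are at most $m$, and both equal
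$m$ if $m$ is an idempotent of $T$. Otherwise $m$ is interior to a summand
$[l,r]$ of $T$. Since $r$ is idempotent for both operations, the map
$z\mapsto\min\{z,r\}=S(z,r)=T(z,r)$ is a homomorphism for both. Applying it to
$x,y,u,v$ changes neither side of \eqref{dom} and puts all four arguments in
$[l,r]$.
\end{proof}

In this situation, fix a summand $[l,r]$ of $T$ with generator
$t\colon[l,r]\to[0,\omega]$. The interval is closed under $S$, so we can put
\[
F(x,y)=t\bigl(S(t^{-1}x,t^{-1}y)\bigr)\qquad(x,y\in[0,\omega]).
\]
Then $F\ge\max$, and \eqref{dom} on $[l,r]$ is equivalent to
\begin{equation}\label{subadd}
F(x+u,y+v)\le F(x,y)+F(u,v)\quad\text{whenever the right side is less than }\omega .
\end{equation}

\section{Mulholland's inequality revisited}\label{mul}

Let $0<\varepsilon\le\infty$, and let $h\colon[0,\varepsilon)\to[0,\infty)$ be
continuous and strictly increasing with $h(0)=0$.

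\begin{definition}
We call $h$ a \emph{solution} (of Mulholland's inequality) when the conditions
\[
h(x)+h(y)=h(a),\qquad h(u)+h(v)=h(b),\qquad a+b<\varepsilon
\]
imply
\begin{equation}\label{M}
h(x+u)+h(y+v)\le h(a+b).
\end{equation}
We call $h$ \emph{geometrically convex} when $\log\circ\,h\circ\exp$ is convex.
\end{definition}

For $h(x)=x^p$ with $p\ge1$, this is Minkowski's inequality. The results of this
section are essentially known, and we include their short proofs. Proposition
\ref{sufficient} is a form of the level set argument of Petr\'ik \cite{Pet15}.

\begin{proposition}\label{necessary}
If $h$ is a solution then $h$ is convex, and $C(z)=h^{-1}(h(z)/2)$ satisfies
$C(a)+C(b)\le C(a+b)$ for $a+b<\varepsilon$.
\end{proposition}

\begin{proof}
Take $v=0$, $b=u$ and $a=x+u$ in \eqref{M}, with $y$ determined by
$h(y)=h(a)-h(x)$. This gives $2h(x+u)\le h(x)+h(x+2u)$, so $h$ is convex. For the
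second assertion, take $x=y=C(a)$ and $u=v=C(b)$.
\end{proof}

\begin{proposition}\label{sufficient}
Suppose that $h$ is convex, and that $h(\lambda x)+h(\lambda y)\le h(\lambda a)$
whenever $h(x)+h(y)=h(a)$, $\lambda\ge1$ and $\lambda a<\varepsilon$. Then $h$ is
a solution.
\end{proposition}

\begin{proof}
We may assume $a,b>0$. Put $\lambda=(a+b)/a$ and $\mu=(a+b)/b$, so that
$\lambda^{-1}+\mu^{-1}=1$. By convexity, the left side of \eqref{M} is at most
\[
\lambda^{-1}\bigl(h(\lambda x)+h(\lambda y)\bigr)
+\mu^{-1}\bigl(h(\mu u)+h(\mu v)\bigr).
\]
Each bracket is at most $h(a+b)$.
\end{proof}

\begin{corollary}[Mulholland \cite{Mul}; see also \cite{SDD08}]\label{mulholland}
If $h$ is convex and geometrically convex then it is a solution.
\end{corollary}

\begin{proof}
Geometric convexity gives $h(\lambda x)\le h(x)\,h(\lambda a)/h(a)$ for
$0\le x\le a$, $a>0$ and $\lambda\ge1$. Add this to the same inequality for $y$
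and apply Proposition \ref{sufficient}.
\end{proof}

Let $S$ and $T$ be as in Proposition \ref{summand}. Say that $S$ is
\emph{aligned} with a summand $[l,r]$ of $T$ when there is $m\in[l,r]$ such that
all points of $[l,m]$ are idempotents of $S$, and either $m=r$ or $[m,r]$ is a
summand of $S$. In the second case let $s$ generate $S$ on $[m,r]$ and put
$\varepsilon=t(m)$. We call $h=s\circ t^{-1}$, on $[0,\varepsilon)$, the
\emph{transition function}. When $m=r$ we put $\varepsilon=0$, and conditions on
the transition function are vacuous.

\begin{proposition}\label{transition}
If $S$ is aligned with the summand $[l,r]$ of $T$, then \eqref{dom} holds on
$[l,r]$ if and only if the transition function is a solution. In particular, for
strict t-norms with generators $s$ and $t$, we have $S\gg T$ if and only if
$s\circ t^{-1}$ is a solution.
\end{proposition}

\begin{proof}
Put $a=F(x,y)$ and $b=F(u,v)$. If $\varepsilon\le a+b<\omega$ then $a+b$ is
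idempotent for $F$ and is at least $x+u$ and $y+v$, so \eqref{subadd} holds
automatically. For $x,y,c<\varepsilon$ we have $F(x,y)\le c$ if and only if
$h(x)+h(y)\le h(c)$, and similarly with equalities. Hence the cases of
\eqref{subadd} with $a+b<\varepsilon$ are exactly the cases of \eqref{M}.
\end{proof}

\section{Transitive families}\label{trans}

\begin{definition}
For continuous t-norms, write $S\succeq T$ when every idempotent of $T$ is an
idempotent of $S$, the t-norm $S$ is aligned with every summand of $T$, and all
the transition functions are convex and geometrically convex. We call $\succeq$
the \emph{Mulholland order}.
\end{definition}

For strict t-norms, $S\succeq T$ just says that $s\circ t^{-1}$ satisfies the
hypothesis of Corollary \ref{mulholland}.

\begin{proposition}\label{order}
The relation $\succeq$ is a partial order contained in dominance, and
$T^{(p)}\succeq T$ for all $p\ge1$.
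\end{proposition}

\begin{proof}
Containment in dominance follows from Propositions \ref{summand} and
\ref{transition} and Corollary \ref{mulholland}. It implies antisymmetry. The
transition functions from $T$ to $T^{(p)}$ are $x\mapsto x^p$, which gives the
last assertion and reflexivity.

Suppose $R\succeq S\succeq T$, and let $[l,r]$ be a summand of $T$. If $S$ has no
summand inside it then neither has $R$. Otherwise $S$ has one, $[m,r]$, and $R$
is aligned with $[m,r]$. Thus $R$ is aligned with $[l,r]$. Its transition
function, if any, is the composite of the one from $S$ to $R$ with a restriction
of the one from $T$ to $S$. Increasing convex functions are closed under
composition, and hence so are increasing geometrically convex functions.
\end{proof}

\begin{theorem}\label{converse}
For continuous t-norms $S$ and $T$, the following conditions are equivalent:
\begin{enumerate}
\item[(i)] $S\succeq T$;
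\item[(ii)] $S^{(P)}\gg T^{(1/p)}$ for all $P,p\ge1$;
\item[(iii)] $S\gg T$, and $S^{(P_n)}\gg T^{(1/p_n)}$ for some sequences
$P_n\to\infty$ and $p_n\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). By Proposition \ref{order},
$S^{(P)}\succeq S\succeq T\succeq T^{(1/p)}$.

(ii)$\Rightarrow$(iii) is clear.

(iii)$\Rightarrow$(i). The idempotents of $T$ are idempotents of $S$, because
$S\gg T$. Fix a summand $[l,r]$ of $T$, with $t$, $\omega$ and $F$ as in Section
\ref{gen}.

For $c\ge0$, define $R_c\colon[0,1]\to[0,1]$ as follows. It fixes the idempotents
of $S$, and on the interior of a summand of $S$ with generator $s$ it is
\[
R_c(x)=s^{-1}\bigl(e^{-c}s(x)\bigr).
\]
The value $R_c(x)$ is nondecreasing in $x$, and is continuous and nondecreasing
in $c$. Also $R_cR_{c'}=R_{c+c'}$, and $R_{\log2}(x)$ is the least $y$ with
$S(y,y)\ge x$. Put
\[
C_c=t\circ R_c\circ t^{-1},\qquad \rho_c(z)=C_c(z)/z\qquad(0<z<\omega),
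\]
and $C_c(0)=0$. Then $C_{\log2}(z)$ is the greatest $x$ with $F(x,x)\le z$. For
$c>0$ we have $\rho_c\le1$, with equality at $z$ exactly when $t^{-1}(z)$ is an
idempotent of $S$. Since $S\ge T$, we have $F(z/2,z/2)\le z$, and so
$\rho_{\log2}\ge\frac12$. Iteration gives
\begin{equation}\label{lower}
\rho_c(z)\ge\tfrac12e^{-c}.
\end{equation}
We claim that $\rho_c$ is nondecreasing for every $c>0$.

Taking $x=y=C_{\log2}(a)$ and $u=v=C_{\log2}(b)$ in \eqref{subadd} shows that
$C_{\log2}$ is superadditive on $[0,\omega)$. Apply this observation to the pair
$S^{(P)}\gg T^{(1/p)}$, where $P=P_n$ and $p=p_n$. The generator of $T^{(1/p)}$
is $t^{1/p}$, and the map $R_{\log2}$ belonging to $S^{(P)}$ is the map
$R_{(\log2)/P}$ belonging to $S$. Therefore
\begin{equation}\label{super}
w\longmapsto C_c(w^p)^{1/p}\quad\text{is superadditive on }[0,\omega^{1/p})
\end{equation}
for $c=(\log2)/P$. Iterates of a nondecreasing superadditive self-map of this
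interval are superadditive. So \eqref{super} holds for all positive integer
multiples $c$ of $(\log2)/P$.

Let $0<z'<z<\omega$, and put $\beta=(z'/z)^{1/p}$ and $\alpha=1-\beta$. Apply
\eqref{super} to the decomposition $z^{1/p}=\beta z^{1/p}+\alpha z^{1/p}$ and
divide by $z^{1/p}$. The result is
\[
\rho_c(z)^{1/p}\ \ge\ \beta\,\rho_c(z')^{1/p}+\alpha\,\rho_c(\alpha^pz)^{1/p}.
\]
By \eqref{lower} and the inequality of arithmetic and geometric means,
\begin{equation}\label{almost}
\rho_c(z)\ \ge\ \rho_c(z')^{\beta}\,\bigl(\tfrac12e^{-c}\bigr)^{\alpha}.
\end{equation}
Given any $c>0$, choose positive integer multiples $c_n$ of $(\log2)/P_n$
converging to $c$, and let $n\to\infty$ in \eqref{almost} for $c_n$. Since
$p_n\to\infty$, we have $\beta\to1$ and $\alpha\to0$. Hence
$\rho_c(z)\ge\rho_c(z')$, which proves the claim.

In particular, the set of $z\in(0,\omega)$ with $\rho_c(z)=1$ is closed upwards.
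As the idempotents of $S$ form a closed set, $S$ is aligned with $[l,r]$. Suppose
there is a transition function $h$. It is a solution by Proposition
\ref{transition}, and so convex by Proposition \ref{necessary}. Let $G$ be the
inverse of $\log\circ\,h\circ\exp$. For $0<z<\varepsilon$ and $u=\log h(z)$,
\[
\log\rho_c(z)=G(u-c)-G(u).
\]
The claim gives $G(u)-G(u-c)\le G(u-c)-G(u-2c)$ for all $c>0$. Thus the continuous
increasing function $G$ is concave, and $h$ is geometrically convex.
\end{proof}

\begin{theorem}\label{criterion}
Let $\mathcal T$ be a family of continuous t-norms which is closed under powers.
Dominance is transitive on $\mathcal T$ if and only if it coincides on
$\mathcal T$ with the Mulholland order.
\end{theorem}

\begin{proof}
Sufficiency is Proposition \ref{order}. Suppose dominance is transitive on
$\mathcal T$, and let $S\gg T$ in $\mathcal T$. With $p>1$ as in the definition of
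closure under powers, there is a chain
\[
S^{(p^n)}\gg\dots\gg S^{(p)}\gg S\gg T\gg T^{(1/p)}\gg\dots\gg T^{(1/p^n)}
\]
in $\mathcal T$ for every $n$. So condition (iii) of Theorem \ref{converse}
holds, and $S\succeq T$.
\end{proof}

\begin{corollary}
Among the transitive relations on continuous t-norms that are contained in
dominance and contain all pairs $(T^{(2)},T)$, the Mulholland order is the
largest. In particular, it is a maximal transitive subrelation of dominance.
\end{corollary}

\begin{proof}
Apply the same chain argument with $p=2$.
\end{proof}

\begin{corollary}[Converse of Mulholland's theorem]
A homeomorphism $h$ of $[0,\infty)$ is convex and geometrically convex if and only
if $x\mapsto h(x^p)^P$ is a solution for all $P,p\ge1$. If a set of such
homeomorphisms consists of solutions, is closed under composition, and contains
$x\mapsto x^p$ for one $p>1$, then all its members are geometrically convex.
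\end{corollary}

\begin{proof}
Let $T$ and $S$ be the strict t-norms generated by $-\log x$ and $h(-\log x)$. The
transition function from $T^{(1/p)}$ to $S^{(P)}$ is $h(x^p)^P$. Apply Theorem
\ref{converse}, using (ii) for the first assertion and (iii) with $P_n=p_n=p^n$
for the second.
\end{proof}

\section{Perturbed power functions}\label{pert}

Throughout this section, $H$ is an increasing smooth diffeomorphism of $\R$. We
put $E=H'$ and $h=\exp\circ H\circ\log$, with $h(0)=0$. Thus
$zh'(z)=E(\log z)\,h(z)$, and $h$ is a multiple of $z^P$ on any interval where
$E(\log z)=P$. Translating the variable of $H$ rescales the variable of $h$, and
does not affect whether $h$ is a solution.

For $x_0\in\R$ and $0<a<1$, define $x_a<x_0$ by $H(x_a)=H(x_0)+\log a$.

\begin{definition}
We call $H$ \emph{tame at} $x_0$ when $E^2-E+E'\ge0$ at $x_0$, and
\begin{equation}\label{tame}
a\,E(x_a)+b\,E(x_b)\le E(x_0)\qquad\text{for all $a,b>0$ with $a+b=1$.}
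\end{equation}
We call $x_0$ a \emph{record} when $E(x_0)\ge1$ and $E\le E(x_0)$ on
$(-\infty,x_0]$.
\end{definition}

At a record we have $E'(x_0)\ge0$. So $H$ is tame at every record.

\begin{proposition}\label{tamesolution}
If $H$ is tame at every point then $h$ is a solution.
\end{proposition}

\begin{proof}
We have $z^2h''(z)=h(z)\,(E^2-E+E')(\log z)$, so $h$ is convex. Fix $x,y>0$ and
put $f(\lambda)=h^{-1}(h(\lambda x)+h(\lambda y))$. Differentiation gives
\[
\frac{d\log f}{d\log\lambda}=\frac{a\,E(x_a)+b\,E(x_b)}{E(x_0)}\le1,
\]
where $x_0=\log f(\lambda)$, $a=h(\lambda x)/h(f(\lambda))$ and $b=1-a$. Hence
$f(\lambda)\le\lambda f(1)$ for $\lambda\ge1$, and Proposition \ref{sufficient}
applies.
\end{proof}

Fix a smooth nondecreasing function $g_0$ on $\R$ which equals $1$ on
$(-\infty,-2]$, equals $2+x$ on $[-\frac12,\frac12]$, and equals $3$ on
$[2,\infty)$. Fix also a smooth function $\varphi$, supported in $[-1,1]$, with
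$|\varphi|\le1$, $\varphi(0)=0$ and $\varphi'\ge\varphi'(0)=-8$. For
$0<\eta\le\frac1{18}$, put
\[
g_\eta(x)=g_0(x)+\eta\,\varphi(x/\eta).
\]
Then $1\le g_\eta\le3$, $g_\eta(0)=2$ and $g_\eta'\ge g_\eta'(0)=-7$. Furthermore,
\begin{equation}\label{dip}
x<x_0\ \text{ and }\ g_\eta(x)>g_\eta(x_0)\qquad\text{imply}\qquad
x_0-x<2\eta\ \text{ and }\ |x_0|\le3\eta .
\end{equation}
Indeed, one of the two points must lie in $[-\eta,\eta]$, and
$g_0(x_0)-g_0(x)<2\eta$.

The next two propositions compare moderate and large multiples of the same
function $g_\eta$.

\begin{proposition}\label{tolerated}
Let $P\ge28$ and $0<\eta\le e^{-P}/(6P)$. If $E\le P$ on $(-\infty,-2]$ and
$E=Pg_\eta$ on $[-2,2]$, then $H$ is tame at every point of $[-2,2]$.
\end{proposition}

\begin{proof}
On $[-2,2]$ we have $E^2-E+E'\ge P(P-1)-7P\ge0$.

For \eqref{tame}, let $x_0\in[-2,2]$ and assume $a\le b$, so that $x_a\le x_b$.
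There is nothing to prove unless $E(x_a)$ or $E(x_b)$ exceeds $E(x_0)$. In that
case \eqref{dip} gives $|x_0|\le3\eta$ and $x_0-x_b<2\eta$. Since $E\le3P$ on
$(-\infty,2]$,
\[
a\le-\log b=\int_{x_b}^{x_0}E\le6P\eta\le e^{-P}.
\]
Hence $\int_{x_a}^{x_0}E=-\log a\ge P$, and so $x_a\le x_0-\frac13$. The point
$x_0-\frac13$ lies in $[-\frac12,-\eta]$. Therefore
\[
E(x_0)-E(x_a)\ \ge\ P(2+x_0-\eta)-P\bigl(2+x_0-\tfrac13\bigr)\ \ge\ P/4 .
\]
On $[x_b,x_0]$ we have $E'\ge-7P\ge-7E$. Thus
\[
b\,\bigl(E(x_0)-E(x_b)\bigr)\ \ge\ 7b\log b\ \ge\ -7a .
\]
Combining the two estimates gives
$E(x_0)-aE(x_a)-bE(x_b)\ge a(P/4-7)\ge0$.
\end{proof}

\begin{proposition}\label{violated}
Fix $0<\eta\le\frac1{18}$. For every sufficiently large $Q$ there is $R>2$ with
the following property: if $E=Qg_\eta$ on $[-R,2]$, then $h$ is not a solution.
\end{proposition}

\begin{proof}
Suppose $Q\ge1$ and $E=Qg_\eta$ on $[-2,2]$. This determines the function
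$C(z)=h^{-1}(h(z)/2)$ near $z=1$. Put $\xi=\log C(1)$. Then
$Q\int_\xi^0g_\eta=\log2$, so
\[
\xi=-\bigl(\tfrac12+o(1)\bigr)\frac{\log2}{Q}\qquad(Q\to\infty).
\]
Differentiating $h(C(z))=h(z)/2$ gives $C'(1)=e^{\xi}g_\eta(0)/g_\eta(\xi)$. As
$g_\eta(\xi)=2-7\xi+o(\xi)$, we obtain
\[
\log C'(1)=\bigl(\tfrac92+o(1)\bigr)\xi
=-\bigl(\tfrac94+o(1)\bigr)\frac{\log2}{Q}.
\]
So $C'(1)<2^{-1/Q}$ for large $Q$. There is then $b\in(0,e^{-2})$, depending only
on $\eta$ and $Q$, with
\[
C(1+b)<C(1)+2^{-1/Q}b .
\]
Put $R=1-\log b$. If $E=Qg_\eta$ on $[-R,2]$, then $h$ is a multiple of $z^Q$ on
$[b/e,b]$, and so $C(b)=2^{-1/Q}b$. Hence $C$ is not superadditive, and $h$ is
not a solution by Proposition \ref{necessary}.
\end{proof}

\section{The universality of dominance}\label{univ}

\begin{theorem}\label{universal}
Let $(V,\to)$ be a finite or countable directed graph without loops or directed
cycles. There are distinct strict t-norms $T_k$ $(k\in V)$, whose generators are
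convex and are smooth on $(0,1)$, such that for $k\ne l$
\[
T_k\gg T_l\quad\Longleftrightarrow\quad k\to l .
\]
\end{theorem}

\begin{proof}
Adjoin a vertex $o$, with $k\to o$ for all the old vertices $k$. Choose a linear
order on the enlarged vertex set such that $k\to l$ implies $k>l$. We construct
smooth functions $w_k\colon\R\to(0,\infty)$ and put
$\Phi_k(\sigma)=\int_0^\sigma w_k$.

Start with $w_k=1$ on $(-\infty,0]$. Enumerate the pairs $i>j$. Each pair is
treated in one stage, and the stages occupy consecutive intervals of length at
least $1$. If there are only finitely many stages, the $w_k$ remain constant
after the last. We maintain three properties:
\begin{itemize}
\item[(a)] each $w_k$ is constant near the end of each stage;
\item[(b)] $w_k\ge w_l$ everywhere, for $k>l$;
\item[(c)] at the end of each stage, every ratio $w_k/w_l$ with $k>l$ has the
largest value it has taken so far.
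\end{itemize}

Consider the stage for $(i,j)$. Using the values of $w_i$ and $w_j$ at its
beginning, put
\[
P_*=28\,w_i/w_j,\qquad \eta=e^{-P_*}/(6P_*).
\]
Choose $Q\ge P_*$ and $R$ as in Proposition \ref{violated}, and put
$\Lambda=Qw_j/w_i\ge28$. The function $w_j$ stays constant during the stage,
which has three steps.

\emph{Step 1.} Over a unit interval, multiply $w_k$ by $\lambda_k^{\chi}$, where
$\chi$ is smooth and nondecreasing, equals $0$ near the start, and equals $1$ near
the end. Here
\[
\lambda_k=1\ \ (k\le j),\qquad \lambda_k=28\ \ (j<k<i),\qquad
\lambda_k=\Lambda\ \ (k\ge i).
\]
All ratios $w_k/w_l$ with $k>l$ are nondecreasing during this step. At its end,
$w_i/w_j=Q$. For $j<k<i$, the ratio $w_k/w_j$ has a value $P_k$ with
$28\le P_k\le P_*$.

\emph{Step 2.} Keep all the $w_k$ constant until $\Phi_j$ has grown by at least
$R$ and $\Phi_o$ by at least $1$.

\emph{Step 3.} If $i\to j$, omit this step. Otherwise let $x$ be the translate of
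$\Phi_j$ which equals $-2$ at the start of the step, and continue until $x=3$.
Put $g=g_\eta$ and $d=\exp(-7(g_0-1))$. Multiply the current constant value of
$w_k$ by
\[
d(x)\ \ (k<j),\qquad 1\ \ (k=j),\qquad g(x)\ \ (j<k\le i),\qquad
g(x)/d(x)\ \ (k>i).
\]
Both $1/d$ and $g/d$ are nondecreasing, the latter because $g'/g\ge-7g_0'$. So
every ratio $w_k/w_l$ with $k>l$ is nondecreasing during this step, with the
exception of
\begin{equation}\label{exceptions}
w_k/w_j=P_k\,g(x)\quad(j<k<i)\qquad\text{and}\qquad w_i/w_j=Q\,g(x).
\end{equation}
The function $g$ is at least $1$ and ends at its maximum value $3$. Hence (a),
(b) and (c) are preserved.

By Step 2 and (b), each $\Phi_k$ is an increasing diffeomorphism of $\R$. Put
\[
H_{kl}=\Phi_k\circ\Phi_l^{-1},\qquad h_{kl}=\exp\circ H_{kl}\circ\log .
\]
The derivative of $H_{kl}$ at $\Phi_l(\sigma)$ is $w_k(\sigma)/w_l(\sigma)$. For
$k\ne l$ there are three cases.

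Suppose $k\to l$. By (b) and (c), every point is a record for $H_{kl}$, except
possibly the points with $-2\le x\le2$ in Step 3 of a stage $(i,l)$ with
$l<k\le i$. That step is omitted for $(k,l)$, so $k<i$. At these points $H_{kl}$
is tame by \eqref{exceptions} and Proposition \ref{tolerated}. The hypotheses of
that proposition hold by (c) and the bounds $28\le P_k\le P_*$. Thus $h_{kl}$ is
a solution by Proposition \ref{tamesolution}.

Suppose $k>l$ but not $k\to l$. By Steps 2 and 3 of the stage $(k,l)$, a translate
of $H_{kl}'$ equals $Qg_\eta$ on $[-R,2]$. So $h_{kl}$ is not a solution, by
Proposition \ref{violated}.

Suppose $k<l$. Then $H_{kl}'\le\frac1{28}$ after Step 1 of the stage $(l,k)$. A
differentiable convex function $h$ with $h(0)=0$ satisfies $zh'(z)\ge h(z)$.
Hence $h_{kl}$ is not convex, and is not a solution by Proposition
\ref{necessary}.

Finally, let $T_k$ be the strict t-norm with generator $h_{ko}(-\log x)$. This
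generator is smooth on $(0,1)$. It is convex, because $h_{ko}$ is increasing and,
being a solution, convex. The transition function from $T_l$ to $T_k$ is
$h_{ko}\circ h_{lo}^{-1}=h_{kl}$. Proposition \ref{transition} now gives the
stated equivalence. The $T_k$ are distinct, since dominance is reflexive and
fails in at least one direction for each pair $k\ne l$.
\end{proof}

\begin{corollary}\label{nolaw}
A universal first-order sentence in one binary relation holds for dominance on all
t-norms if and only if it holds for every reflexive relation without cycles
through distinct elements. The same is true for dominance on strict Archimedean
copulas.
\end{corollary}

\begin{proof}
Dominance is such a relation. A counterexample to a universal sentence involves
finitely many elements, and Theorem \ref{universal} reproduces it.
\end{proof}

\begin{example}
For every $n\ge2$ there are strict Archimedean copulas $T_0,\dots,T_n$ with
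$T_i\gg T_j$ for all $i<j$, with the single exception that $T_0$ does not
dominate $T_n$. There is also an infinite sequence in which each member dominates
the next and no other member except itself.
\end{example}

\section{Convolution and triangle functions}\label{conv}

Let $\Delta^+$ be the ordered set of nondecreasing left-continuous functions
$A\colon[0,\infty)\to[0,1]$ with $A(0)=0$. A continuous t-norm $T$ induces the
\emph{triangle function}
\[
\tau_T(A,B)(x)=\sup_{u+v=x}T\bigl(A(u),B(v)\bigr)
\]
on $\Delta^+$. Dominance between triangle functions is defined by \eqref{dom}.
This is the setting in which Schweizer and Sklar study products of probabilistic
metric spaces, and the following observation is classical (see \cite[Chapter
12]{SS}).

\begin{proposition}\label{convolution}
For continuous t-norms, $\tau_S\gg\tau_T$ if and only if $S\gg T$.
\end{proposition}

\begin{proof}
Continuous t-norms preserve suprema in each variable. So the values at $x$ of
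$\tau_S(\tau_T(A,C),\tau_T(B,D))$ and $\tau_T(\tau_S(A,B),\tau_S(C,D))$ are the
suprema, over $a+b+c+d=x$, of the two sides of \eqref{dom} evaluated at $A(a)$,
$B(b)$, $C(c)$, $D(d)$. This proves sufficiency. For necessity, take functions
that are constant on $(0,\infty)$.
\end{proof}

\begin{corollary}
If $\mathcal T$ is a family of continuous t-norms closed under powers, then
dominance is transitive on $\{\tau_T:T\in\mathcal T\}$ if and only if
$\tau_S\gg\tau_T$ implies $S\succeq T$ for all $S,T\in\mathcal T$. Every countable
acyclic directed graph is the dominance relation between the distinct members of
some family of triangle functions $\tau_T$ with $T$ strict.
\end{corollary}

\begin{proof}
Combine Proposition \ref{convolution} with Theorems \ref{criterion} and
\ref{universal}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} M.~Aguiar and S.~Mahajan, \emph{Monoidal Functors, Species and Hopf
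Algebras}, CRM Monograph Series 29, American Mathematical Society, 2010.

\bibitem{AFS} C.~Alsina, M.~J.~Frank and B.~Schweizer, Problems on associative
functions, \emph{Aequationes Math.} 66 (2003) 128--140.

\bibitem{KPS} M.~Kauers, V.~Pillwein and S.~Saminger-Platz, Dominance in the
family of Sugeno--Weber t-norms, \emph{Fuzzy Sets and Systems} 181 (2011) 74--87.

\bibitem{KMP} E.~P.~Klement, R.~Mesiar and E.~Pap, \emph{Triangular Norms},
Kluwer, 2000.

\bibitem{Mul} H.~P.~Mulholland, On generalizations of Minkowski's inequality in
the form of a triangle inequality, \emph{Proc. London Math. Soc.} (2) 51 (1950)
294--307.

\bibitem{Pet15} M.~Petr\'ik, New solutions to Mulholland inequality,
\emph{Aequationes Math.} 89 (2015) 1107--1122.

\bibitem{Pet18} M.~Petr\'ik, Dominance on strict triangular norms and Mulholland
inequality, \emph{Fuzzy Sets and Systems} 335 (2018) 3--17.

\bibitem{SDD06} S.~Saminger, B.~De~Baets and H.~De~Meyer, On the dominance
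relation between ordinal sums of conjunctors, \emph{Kybernetika} 42 (2006)
337--350.

\bibitem{SDD08} S.~Saminger-Platz, B.~De~Baets and H.~De~Meyer, A generalization
of the Mulholland inequality for continuous Archimedean t-norms, \emph{J. Math.
Anal. Appl.} 345 (2008) 607--614.

\bibitem{Sar05} P.~Sarkoci, Domination in the families of Frank and Hamacher
t-norms, \emph{Kybernetika} 41 (2005) 349--360.

\bibitem{Sar08} P.~Sarkoci, Dominance is not transitive on continuous triangular
norms, \emph{Aequationes Math.} 75 (2008) 201--207.

\bibitem{SS} B.~Schweizer and A.~Sklar, \emph{Probabilistic Metric Spaces},
North-Holland, 1983.

\bibitem{Tar76} R.~M.~Tardiff, Topologies for probabilistic metric spaces,
\emph{Pacific J. Math.} 65 (1976) 233--251.

\bibitem{Tar84} R.~M.~Tardiff, On a generalized Minkowski inequality and its
relation to dominates for t-norms, \emph{Aequationes Math.} 27 (1984) 308--316.

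\end{thebibliography}

\end{document}
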